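\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\IC}{\mathrm{I}\mathcal{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\RV}{\mathrm{RV}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Ivanov's bound for motivic entropy]
{A short proof of Ivanov's bound for motivic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
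Comte and Halupczok bounded the motivic metric entropy of a bounded
definable subset of $k(\!(t)\!)^n$ in terms of its motivic Vitushkin
variations. We give a short proof of their theorem, with the same constant
$(1-\LL^{-1})^n$, for the same languages, and in families. We cut the set by
one hyperplane at a time and look at the last nonempty section. The Banach
fixed point theorem then replaces the structure theory of riso-triviality
spaces, and the inequality comes from a single definable surjection with
finite fibres.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over a valued field with infinite residue field, it usually takes infinitely
many small balls to cover a bounded set. For a definable set, these balls can
still be counted motivically. The main result of Comte and Halupczok
\cite{CH} bounds this count, the motivic metric entropy, by the motivic
Vitushkin variations of the set. The purpose of this note is to give a short
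proof of that result. Our argument imitates a real one, so we first recall
the real situation.

Let $X\subseteq\RR^n$ be compact and, say, semialgebraic. Write $V_0(X)$ for
its number of connected components, and $V_i(X)$ for the integral of
$V_0(X\cap P)$ over the affine subspaces $P$ of codimension $i$. By the work
of Vitushkin and Ivanov (see \cite{Vit,Iva}, \cite[Theorem~3.5]{YC}), the
least number $M(X,\varepsilon)$ of balls of radius $\varepsilon$ covering $X$
satisfies
\begin{equation}\label{eq.real}
c(n)\,M(X,\varepsilon)\le\sum_{i=0}^n\varepsilon^{-i}V_i(X)
\end{equation}
for some $c(n)>0$. One can explain this by a descent. If a ball centred on
$X$ contains no component of $X$, then $X$ runs from its centre to its
boundary. Many hyperplanes therefore meet $X$ inside the ball, and one starts
again in these hyperplanes. A proof by induction on $n$ can be found in
\cite[Section~4.15]{Moh}. Friedland and Yomdin \cite[Theorem~1]{FY} use a
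very short form of the descent, which gives a bound with maxima in place of
integrals. In each cube of a grid they take a face of least dimension meeting
the set, and they observe that this face contains a whole component of the
corresponding section.

\medskip

Over $K=k(\!(t)\!)$, the components are replaced by the members of the rigid
core of Bradley-Williams and Halupczok \cite{BH}. This is a finite collection
of points and balls which detects the balls where $X$ is not riso-trivial,
that is, not nearly invariant in any direction. The order of $\RR$ is
replaced by a preorder $\preccurlyeq$ built from definable surjections with
finite fibres. The analogue of \eqref{eq.real}, proved in
\cite[Theorem~7.9]{CH}, is
\begin{equation}\label{eq.intro}
(1-\LL^{-1})^n\,M(X,\lambda)\preccurlyeq\sum_{i=0}^n\lambda^{-i}V_i(X).
\end{equation}

The proof in \cite{CH}, the only earlier one we know of, makes the whole
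descent in one step. On each ball it takes the largest subspace of $k^n$
along which $X$ is riso-trivial, and it cuts $X$ by transversal affine
subspaces of complementary dimension. This rests on two structural results:
a largest such subspace exists \cite[Proposition~2.3.12]{BH}, and the
transversal sections are no longer riso-trivial \cite[Lemma~3.3.14]{BH}. One
then measures the set of transversal subspaces in a Grassmannian, deduces a
lower bound for variations relative to a ball, and integrates this bound,
using the rules for $\preccurlyeq$ developed in \cite[Section~4]{CH}.

We descend one dimension at a time, and this makes both structural results
unnecessary. All we need from riso-triviality is an intermediate value
property (Lemma~\ref{l.hyperplane}): a nonempty set which is riso-trivial on
a ball along a vector $u$ meets every hyperplane that crosses the ball
transversally to $u$.

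The remaining difficulty is to choose the direction definably, since
risometries need not be definable and the residue field need not have Skolem
functions. We get around it by looking at the hyperplanes that \emph{miss}
the set. The residual directions common to all of them form a vector space
which is visibly definable, and which contains every direction of
riso-triviality. Linear algebra then provides the choice. This imposes one
condition of volume $1-\LL^{-1}$ on each of the $n$ hyperplanes of a flag,
which accounts for the constant in \eqref{eq.intro}. The preorder is used
only once, at the very end.

Sections~\ref{s.language} to~\ref{s.variations} recall the definitions and
prove three short lemmas, and Section~\ref{s.entropy} contains the proof of
\eqref{eq.intro}. From \cite{BH} we use only the finiteness and definability
of rigid cores, without which the $V_i$ would not be defined. From \cite{CH}
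we use only definitions. Two of our arguments are nevertheless adapted from
that paper: Lemma~\ref{l.surjection} follows the idea of
\cite[Lemmas~4.3 and~4.11]{CH}, and the double counting in Step~3 of the main
proof is that of \cite[Proposition~7.5]{CH}.

\section{Language and definable sets}\label{s.language}

We work under the hypotheses of \cite[Section~1]{CH}.

\begin{notn}
Let $k$ be a field of characteristic $0$, let $K=k(\!(t)\!)$ and
$\OK=k[\![t]\!]$, and let $n\ge1$. For $x\in K^n$ put
$|x|=\LL^{-\min_j\val(x_j)}$, the powers of the symbol $\LL$ being ordered by
their exponents. A \emph{ball} of radius $\lambda\in\LL^\ZZ$ is a set
$B(x,\lambda)=\{p\in K^n;|p-x|\le\lambda\}$. A bar denotes reduction modulo
$t$. Linear forms are written as row vectors, so that $ax$ is the value of
the form $a$ at $x$.

We fix an expansion of the Denef--Pas language in which the theory of $K$ is
$1$-h-minimal \cite{CHR}, the value group is a pure ordered group, and $k$ is
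orthogonal to $\ZZ$. The last condition says that definable subsets of
$k^q\times\ZZ^l$ are finite unions of products. \emph{Definable} means
definable without parameters.
\end{notn}

We need the following standard form of stable embeddedness (compare
\cite[Remark~1.7]{CH}).

\begin{lem}\label{l.embedded}
Let $E\subseteq K^p$ and $E'\subseteq E\times k^q$ be definable. There is a
definable map $\rho$ from $E$ to a power of $k$ such that the fibre $E'_e$
depends only on $\rho(e)$.
\end{lem}

\begin{proof}
The angular component and the valuation identify the leading term sort $\RV$
with $(k^\times\times\ZZ)\cup\{0\}$. By \cite[Proposition~2.6.12]{CHR}, in
any model of a $1$-h-minimal theory, a subset of $\RV^q$ that is definable
over a valued field tuple $e$ is definable over the $e$-definable elements
of $\RV$. By compactness, there are a definable map
$(\tau,\rho_0)\colon E\to\ZZ^l\times k^l$ and a definable set
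$A\subseteq\ZZ^l\times k^l\times k^q$ with $E'_e=A_{\tau(e),\rho_0(e)}$. By
orthogonality, only finitely many sets occur among the fibres $A_\nu$,
$\nu\in\ZZ^l$. They are definable, because every integer is. Number them, and
let $\rho(e)$ consist of $\rho_0(e)$ and the number of $A_{\tau(e)}$, viewed
in $k$.
\end{proof}

\section{Riso-triviality and hyperplanes}\label{s.riso}

In this section $X\subseteq K^n$ is any set, $P\subseteq K^n$ is an affine
subspace of positive dimension, and $B\subseteq K^n$ is a ball of radius
$\lambda$ meeting $P$. An affine isometry from $P$ to $K^{\dim P}$ identifies
$B\cap P$ with a ball of radius $\lambda$.

\begin{defn}\label{d.riso}
A \emph{risometry} is a map $\Phi$ satisfying
\[
|\Phi(p)-\Phi(p')-(p-p')|<|p-p'|\qquad\text{for all }p\ne p'.
\]
Let $u$ be a vector of norm $1$ parallel to $P$. The section $X\cap P$ is
\emph{riso-trivial on $B\cap P$ along $u$} if, for some risometry
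$\Phi\colon B\cap P\to B\cap P$, the set $\Phi^{-1}(X)$ is stable under
translation by $ru$ for all $r\in K$ with $|r|\le\lambda$. It is
\emph{riso-trivial on $B\cap P$} if this holds for some $u$.
\end{defn}

This is called $1$-riso-triviality in \cite[Definition~2.3]{CH}. The next
lemma plays the part of the intermediate value theorem.

\begin{lem}\label{l.hyperplane}
Suppose that $X\cap B\cap P\ne\emptyset$ and that $X\cap P$ is riso-trivial
on $B\cap P$ along $u$. Let $x\in B$, and let $a\in\OK^n$ be a linear form
with $\bar a\bar u\ne0$. Then the hyperplane $\{p\in K^n;ap=ax\}$ meets
$X\cap B\cap P$.
\end{lem}

\begin{proof}
We first recall why a risometry $\Psi\colon D\to D'$ between balls of the
same radius is onto (compare \cite[Lemma~3.3.4]{BH}). Given $c\in D'$, the
map $p\mapsto p+c-\Psi(p)$ sends $D$ to itself, and it raises the valuation
of every nonzero difference by at least $1$. Since $D$ is complete, this
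contraction has a fixed point $p$, and then $\Psi(p)=c$.

In particular the risometry $\Phi$ of Definition~\ref{d.riso} is onto, so we
can pick $b\in\Phi^{-1}(X)$. After multiplying $u$ by a unit, we may assume
$au=1$. For $|r|\le\lambda$, the point $\gamma(r):=\Phi(b+ru)$ lies in
$X\cap B\cap P$, and for $r\ne r'$ we have
\[
|a\gamma(r)-a\gamma(r')-(r-r')|
\le|\gamma(r)-\gamma(r')-(r-r')u|<|r-r'|.
\]
Thus $r\mapsto a\gamma(r)$ is a risometry from $B(0,\lambda)\subseteq K$ to
$B(ax,\lambda)\subseteq K$. It is onto, so it takes the value $ax$.
\end{proof}

\section{Motivic integrals and the preorder}\label{s.integrals}

We use the motivic integral of Cluckers and Loeser \cite{CL1,CL2} for the
complete theory of $K$. It is available in our setting by
\cite[Theorem~5.8.2]{CHR}.

\begin{notn}\label{n.integral}
For a definable set $Z$, let $\cC_+(Z)$ be the semiring of nonnegative
constructible motivic functions on $Z$ and $\cC(Z)$ the associated ring. The
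prefix $\mathrm I$ indicates integrable functions. A definable family
$A=(A_z)_{z\in Z}$ of subsets of $K^p\times k^q$, each with bounded
projection to $K^p$, has a $p$-dimensional volume
$\mu(A)=(\mu(A_z))_z\in\cC_+(Z)$. We use the following basic rules, all of
which hold in definable families.
\begin{itemize}
\item[(a)] A ball of radius $\lambda$ in $K^p$ has volume $\lambda^p$. The
volume of $S\subseteq k^q$ is its class $[S]$, with $[k]=\LL$ and
$[k^\times]=\LL-1$.
\item[(b)] The integral is additive in the domain, and integrability passes
to definable subsets.
\item[(c)] (Fubini--Tonelli) Both the integral and the integrability of a
nonnegative function can be determined by integrating one group of variables
at a time.
\item[(d)] A definable bijection whose Jacobian has norm $1$ preserves
volume. This includes bijections that only change or add coordinates in $k$.
\end{itemize}
\end{notn}

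\begin{defn}[{\cite[Section~4]{CH}}]\label{d.preorder}
For $F,F'\in\cC(Z)$, one writes $F\preccurlyeq F'$ if
\begin{equation}\label{eq.preorder}
F'-F=\int_{Y'}\varphi(f(\eta'),\cdot)\,\mathrm d\eta'
-\int_Y\varphi(\eta,\cdot)\,\mathrm d\eta,
\end{equation}
where $Y$ and $Y'$ are definable subsets of a power of $k$, the map
$f\colon Y'\to Y$ is a definable surjection with finite fibres, and
$\varphi\in\IC_+(Y\times Z)$.
\end{defn}

\begin{lem}\label{l.surjection}
Let $Z\subseteq K^m$, $E\subseteq Z\times K^p$ and $E'\subseteq E\times k^q$
be definable. Suppose that each $E_z$ is bounded, and that the projection
$E'\to E$ is surjective with finite fibres. Let $c,R\in\cC_+(Z)$ be such that
$c\,\mu(E)$ and $R$ are integrable. Then
\[
c\,\mu(E)\preccurlyeq c\,\mu(E')+R.
\]
\end{lem}

\begin{proof}
Take $\rho$ from Lemma~\ref{l.embedded}, and set
\begin{gather*}
Y:=\rho(E),\qquad Y':=\{(\rho(e),s);(e,s)\in E'\},\\
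\varphi(\eta,z):=c(z)\,\mu(\{x\in E_z;\rho(z,x)=\eta\}).
\end{gather*}
The fibre of the projection $f\colon Y'\to Y$ above $\rho(e)$ is $E'_e$, so
it is finite and nonempty. By (c) and (d), the two integrals in
\eqref{eq.preorder} are $c\,\mu(E')$ and $c\,\mu(E)$. Now add one point to
$Y$, give it two preimages in $Y'$, and let $\varphi$ be equal to $R$ at this
point. This increases the difference of the two integrals by $R$. The
resulting $\varphi$ is integrable by (c), since its integral over $Y$ is
$c\,\mu(E)+R$.
\end{proof}

\section{Motivic Vitushkin variations}\label{s.variations}

From now on $X\subseteq K^n$ is bounded and definable. We recall the
definitions of \cite[Section~5]{CH}, and we write each variation as the volume
of a set.

\begin{defn}\label{d.V0}
Let $P\subseteq K^n$ be an affine subspace of positive dimension. The
\emph{rigid core} of $X\cap P$ is the finite collection of pairwise disjoint
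singletons and balls of $P$ such that, for every ball $B$ meeting $P$,
\begin{equation}\label{eq.core}
\begin{gathered}
X\cap P\text{ is not riso-trivial on }B\cap P\\
\Longleftrightarrow\quad B\text{ contains a member of the rigid core.}
\end{gathered}
\end{equation}
It exists by \cite[Lemma~3.4.3]{BH}, and it varies definably in definable
families by \cite[Corollary~3.1.3]{BH}. If $P$ is a point, the rigid core has
the single member $P$ when $P\subseteq X$, and is empty otherwise.

As in \cite[Definition~5.1]{CH}, one labels the members of the rigid core by
the elements of a finite set $S(P)\subseteq k^N$, definably in $P$ and in any
parameters of $X$, and one puts
\[
V_0(X\cap P):=[S(P)].
\]
We denote by $Q(P,s)$ the member with label $s$. Taking $P=K^n$ gives
$V_0(X)$.
\end{defn}

\begin{notn}
Let $G:=\GL_n(\OK)$, with the measure induced from $K^{n^2}$. This is the
invariant measure of total mass $[\GL_n(k)]\LL^{-n^2}$ used in \cite{CH}. The
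rows of a matrix $g$ are always called $a_1,\dots,a_n$. For $g\in G$ and
$y\in K^i$, put
\[
P(g,y):=\{p\in K^n;a_1p=y_1,\dots,a_ip=y_i\}.
\]
\end{notn}

\begin{defn}\label{d.Vi}
For $1\le i\le n$, the \emph{$i$th variation} of $X$ is
\[
V_i(X):=\int_G\int_{K^i}V_0(X\cap P(g,y))\,\mathrm dy\,\mathrm dg.
\]
\end{defn}

\begin{rem}
In \cite[Notation~5.5 and Definition~5.7]{CH}, the subspaces are written as
$h(K^{n-i}\times\{y\})$ with $h\in G$. This subspace is $P(g,y)$, where $g$
is $h^{-1}$ with its last $i$ rows moved to the top. The substitution
$h\mapsto g$ has Jacobian $\pm(\det h)^{-2n}$, which is a unit, so the two
definitions agree.
\end{rem}

\begin{notn}
Put $\Gamma_0:=\Mat_n(\OK)\times S(K^n)$ and, for $1\le i\le n$,
\[
\Gamma_i:=\{(g,y,s)\in G\times K^i\times k^N;s\in S(P(g,y))\}.
\]
Since $\Mat_n(\OK)$ has volume $1$, we have
\begin{equation}\label{eq.Gamma}
V_i(X)=\mu(\Gamma_i)\qquad\text{for }0\le i\le n.
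\end{equation}
\end{notn}

\section{The bound for metric entropy}\label{s.entropy}

\begin{defn}
For $\lambda\in\LL^\ZZ$, let $T$ be the union of the balls of radius
$\lambda$ that meet $X$. The \emph{$\lambda$-entropy} of $X$ is
$M(X,\lambda):=\lambda^{-n}\mu(T)$.
\end{defn}

\begin{thm}[{\cite[Theorem~7.9]{CH}}]\label{t.main}
For every bounded definable set $X\subseteq K^n$ and every
$\lambda\in\LL^\ZZ$,
\begin{equation}\label{eq.main}
(1-\LL^{-1})^n\,M(X,\lambda)\preccurlyeq\sum_{i=0}^n\lambda^{-i}V_i(X).
\end{equation}

More generally, let $Z\subseteq K^m$ be definable, let $(X_z)_{z\in Z}$ be a
definable family of bounded subsets of $K^n$, and let $z\mapsto\lambda_z$ be
definable. Then \eqref{eq.main} holds in $\IC(Z)$, that is, it holds between
functions of $z$ whenever its two sides are integrable on $Z$.
\end{thm}

\begin{proof}
We prove the family version and omit $z$ from the notation. Every set below is
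definable uniformly in $z$, and every volume is an element of $\cC_+(Z)$.

\medskip
{\bf Step 1.} We construct a set $E\subseteq T\times G$ of volume
$(1-\LL^{-1})^n\mu(T)$.

Let $x\in T$. Write $B:=B(x,\lambda)$, and $H_a:=\{p\in K^n;ap=ax\}$ for
$a\in\OK^n$. Given $0\le i\le n$ and forms $a_1,\dots,a_i\in\OK^n$, set
\begin{align*}
P_i&:=H_{a_1}\cap\dots\cap H_{a_i}\qquad(\text{so that }P_0=K^n),\\
X_i&:=X\cap B\cap P_i,\\
U_i&:=\{v\in k^n;\bar a_1v=\dots=\bar a_iv=0\},\\
W_i&:=\{v\in U_i;\bar av=0\text{ for all }a\in\OK^n
\text{ with }H_a\cap X_i=\emptyset\}.
\end{align*}
Then $W_i\subseteq U_i$ are vector subspaces of $k^n$, and $U_i\ne0$ for
$i<n$. For $i<n$, let $v_i$ be the first vector of the reduced row echelon
basis of $W_i$ if $W_i\ne0$, and of $U_i$ otherwise. Thus $v_i$ is a nonzero
vector of $U_i$, and it is a definable function of $(x,a_1,\dots,a_i)$. Define
\[
E:=\{(x,g)\in T\times\Mat_n(\OK);\bar a_{i+1}v_i\ne0\text{ for }0\le i<n\}.
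\]
For $(x,g)\in E$, the forms $\bar a_1,\dots,\bar a_i$ vanish at $v_i$ and
$\bar a_{i+1}$ does not. So the rows of $\bar g$ are independent, and
$g\in G$.

For any nonzero $v\in k^n$, the set $\{\alpha\in k^n;\alpha v\ne0\}$ has class
$(\LL-1)\LL^{n-1}$, uniformly in $v$: use $\alpha v$ as a coordinate in place
of $\alpha_j$, where $j$ is the position of the first nonzero entry of $v$.
The fibres of the reduction map $\OK^n\to k^n$ are balls of volume
$\LL^{-n}$, so $\{a\in\OK^n;\bar av\ne0\}$ has volume $1-\LL^{-1}$.
Integrating over $a_n,a_{n-1},\dots,a_1$ and $x$, in this order, gives
\begin{equation}\label{eq.E}
\lambda^{-n}\mu(E)=\lambda^{-n}(1-\LL^{-1})^n\mu(T)
=(1-\LL^{-1})^nM(X,\lambda).
\end{equation}

\medskip
{\bf Step 2.} We show that for each $(x,g)\in E$ there is an $i$ such that $B$
contains a member of the rigid core of $X\cap P_i$.

Since $x\in T$, we have $X_0\ne\emptyset$. Take the largest $i$ with
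$X_i\ne\emptyset$. If $i=n$, then $P_n=\{x\}\subseteq X$, and $\{x\}$ is the
required member.

Suppose $i<n$. Then $H_{a_{i+1}}\cap X_i=X_{i+1}=\emptyset$, so
$\bar a_{i+1}$ vanishes on $W_i$. Hence $v_i\notin W_i$, and by the choice of
$v_i$ this means that $W_i=0$. If $X\cap P_i$ were riso-trivial on $B\cap P_i$
along some $u$, then $\bar u$ would be a nonzero vector of $U_i$. Moreover, by
Lemma~\ref{l.hyperplane}, every $H_a$ with $\bar a\bar u\ne0$ would meet
$X_i$. This would give $\bar u\in W_i$, which is impossible. So $X\cap P_i$ is
not riso-trivial on $B\cap P_i$, and \eqref{eq.core} provides the required
member.

\medskip
{\bf Step 3.} We count these members. For $0\le i\le n$, let
\[
\Sigma_i:=\{(x,g,s)\in T\times G\times k^N;
s\in S(P_i),\ Q(P_i,s)\subseteq B(x,\lambda)\}.
\]
Replace the variable $x$ by $gx=(y,w)\in K^i\times K^{n-i}$. As $g\in G$, this
preserves distances and volumes. We have $P_i=P(g,y)$, so forgetting $w$ maps
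$\Sigma_i$ onto a definable subset $\Gamma'_i$ of $\Gamma_i$.

Fix $(g,y,s)\in\Gamma'_i$. Distinct balls of radius $\lambda$ are disjoint, so
exactly one of them contains $Q(P_i,s)$. This ball meets $T$, hence lies in
$T$, and the fibre of $\Sigma_i$ above $(g,y,s)$ is its intersection with
$P_i$. In the coordinate $w$, this fibre is a ball of radius $\lambda$ in
$K^{n-i}$. Therefore
\begin{equation}\label{eq.Sigma}
\lambda^{-n}\mu(\Sigma_i)=\lambda^{-i}\mu(\Gamma'_i).
\end{equation}

\medskip
{\bf Step 4.} Let
$\Sigma:=\bigcup_{i=0}^n\Sigma_i\times\{i\}\subseteq T\times G\times k^{N+1}$,
and let $E'$ be the part of $\Sigma$ lying above $E$. The projection $E'\to E$
has finite fibres because rigid cores are finite, and it is surjective by
Step~2. By \eqref{eq.Gamma} and \eqref{eq.Sigma},
\begin{equation}\label{eq.sum}
\sum_{i=0}^n\lambda^{-i}V_i(X)=\lambda^{-n}\mu(E')+R
\end{equation}
in $\cC_+(Z)$, where
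\[
R:=\lambda^{-n}\mu(\Sigma\setminus E')
+\sum_{i=0}^n\lambda^{-i}\mu(\Gamma_i\setminus\Gamma'_i).
\]

The functions \eqref{eq.E} and \eqref{eq.sum} are the two sides of
\eqref{eq.main}, so they are integrable on $Z$. Then $R$ is integrable too, by
(b) and (c). Indeed, \eqref{eq.sum} is the integral of a nonnegative function
over the disjoint union of $\Sigma$ and the sets
$(\Gamma_i\setminus\Gamma'_i)\times\OK^{n-i}$, and $R$ is obtained by removing
$E'$ from this domain. Lemma~\ref{l.surjection}, with $c=\lambda^{-n}$, now
gives \eqref{eq.main}.
\end{proof}

\begin{rem}
The integrability of the two sides is automatic when $Z$ is a point. It is
implicit in the family version of \cite[Theorem~7.9]{CH}, which is stated in
$\IC(Z)$. Some such condition is forced by the definition of $\preccurlyeq$,
which only relates functions with integrable difference. For instance, take
$k=\CC$, $Z=\OK\setminus\{0\}$, $X_z=\OK^2$ and $\lambda_z=|z|$. The
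difference of the two sides then has the nonintegrable leading term
$\LL^{-1}(1-\LL^{-1})^2|z|^{-2}$. Without any integrability assumption, our
proof still writes the difference in the form \eqref{eq.preorder}, with
$\varphi\in\cC_+(Y\times Z)$.
\end{rem}

\begin{rem}
The local inequality from which Comte and Halupczok deduce their theorem has
the same proof. Let $B$ be a definable ball of radius $\lambda$ meeting $X$.
The relative variation $V_i(X,B)$ is the volume of the part of $\Gamma_i$ on
which the member with label $s$ lies in $B$. Replacing $\Gamma_i$ by this part
and $T$ by $B$ in the four steps gives
\[
(1-\LL^{-1})^n\preccurlyeq\sum_{i=0}^n\lambda^{-i}V_i(X,B),
\]
which is the inequality of \cite[Theorem~7.6]{CH}.
\end{rem}

\begin{thebibliography}{10}

\bibitem{BH}
{\sc D.~Bradley-Williams and I.~Halupczok},
{\em Riso-stratifications and a tree invariant}, arXiv:2206.03438.

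\bibitem{CHR}
{\sc R.~Cluckers, I.~Halupczok, and S.~Rideau-Kikuchi},
{\em Hensel minimality I}, Forum Math. Pi, 10 (2022), e11.

\bibitem{CL1}
{\sc R.~Cluckers and F.~Loeser},
{\em Constructible motivic functions and motivic integration},
Invent. Math., 173 (2008), pp.~23--121.

\bibitem{CL2}
{\sc R.~Cluckers and F.~Loeser},
{\em Motivic integration in all residue field characteristics for Henselian
discretely valued fields of characteristic zero},
J. Reine Angew. Math., 701 (2015), pp.~1--31.

\bibitem{CH}
{\sc G.~Comte and I.~Halupczok},
{\em Motivic Vitushkin invariants}, Compos. Math. (2025), arXiv:2206.15412.
Statement numbers refer to the arXiv version.

\bibitem{FY}
{\sc O.~Friedland and Y.~Yomdin},
{\em Vitushkin-type theorems}, arXiv:1302.5373.

\bibitem{Iva}
{\sc L.~D. Ivanov},
{\em Variations of sets and functions} (in Russian), Nauka, Moscow, 1975.

\bibitem{Moh}
{\sc J.-P. Mohsen},
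{\em Transversalit\'e quantitative en g\'eom\'etrie symplectique :
sous-vari\'et\'es et hypersurfaces}, arXiv:1307.0837.

\bibitem{Vit}
{\sc A.~G. Vitushkin},
{\em On multidimensional variations} (in Russian), Gostekhizdat, Moscow, 1955.

\bibitem{YC}
{\sc Y.~Yomdin and G.~Comte},
{\em Tame geometry with application in smooth analysis},
Lecture Notes in Mathematics 1834, Springer, Berlin, 2004.

\end{thebibliography}

\end{document}
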